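\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathbb G}
\newcommand{\galg}{\mathfrak g}
\newcommand{\Leb}{\mathscr L}
\newcommand{\prop}{\mathscr C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title[Rank-one theorem and heat flow in Carnot groups]{Rank-one theorem and heat flow along commuting vector fields in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

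\begin{abstract}
We give a short proof of the rank-one theorem of Don, Massaccesi and Vittone for maps with bounded horizontal variation in Carnot groups. It rests on an explicit integral that is monotone along the heat flow of two commuting vector fields. No rectifiability assumption is needed, and Alberti's Euclidean theorem is reproved on the way.
\end{abstract}

\maketitle

\section{Introduction}

The distributional gradient of a map $u:\R^n\to\R^d$ with bounded variation is a matrix-valued measure. Its absolutely continuous part can take any matrix as a value, but its singular part $D^su$ cannot: by the rank-one theorem, the polar of $D^su$ is $|D^su|$-a.e.\ a matrix of rank one. G.~Alberti \cite{Alb} established this fact, answering a question of L.~Ambrosio and E.~De~Giorgi \cite{ADG}. Later proofs were given by G.~De~Philippis and F.~Rindler \cite{DPR}, through singular integrals, and by A.~Massaccesi and D.~Vittone \cite{MV}, through the rectifiability of the boundaries of subgraphs.

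In a Carnot group $\G$ one asks the same question for the space $BV_H$, in which only the horizontal derivatives $D_Hu$ are required to be measures. S.~Don, A.~Massaccesi and D.~Vittone \cite[Theorem 1.1]{DMV} answered it under two hypotheses on $\G$. One is the algebraic property $\prop_2$, recalled in Definition \ref{def:C2}. The other, called $\mathscr R$, is a rectifiability property of subgraphs of $BV_H$ functions. The purpose of this note is to prove their theorem by elementary means. Property $\mathscr R$ plays no role in the argument, so we omit it from the statement.

\begin{theorem}\label{thm:main}
Let $\Omega$ be an open subset of a Carnot group with property $\prop_2$, and let $u\in BV_{H,loc}(\Omega,\R^d)$. Then the matrix $\frac{D_H^su}{|D_H^su|}(x)$ has rank one for $|D_H^su|$-a.e.\ $x\in\Omega$.
\end{theorem}

In view of Example \ref{ex:heis}, this has the following consequence.

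\begin{corollary}\label{cor:heis}
The rank-one theorem holds in $\R^n$ and in the Heisenberg group $\HH^n$ for every $n\geq2$.
\end{corollary}

We know of two earlier proofs. The one in \cite{DMV} passes to subgraphs and covers their reduced boundaries by intrinsic $C^1$ hypersurfaces. It then estimates the Hausdorff measure of transversal intersections by means of intrinsic Lipschitz graphs, and concludes with a covering argument. The rectifiability it assumes has recently been proved in all Carnot groups by S.~Verzellesi \cite{Ver}. The second proof, by G.~De~Philippis, A.~Gervani, A.~Massaccesi and D.~Vittone \cite{DGMV}, gives more, since it applies to every Carnot group. It relies on tangent measures, on a curl-type operator of higher order, on the representation-theoretic characterization of hypoellipticity and on singular integrals on homogeneous groups. Thus the statement of Theorem \ref{thm:main} is known, and our contribution is its proof.

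Our starting point is that the rank can be tested on two directions at a time, and that under $\prop_2$ it suffices to test commuting directions. A few lines of linear algebra then reduce Theorem \ref{thm:main} to the following result, in which no group appears.

\begin{theorem}\label{thm:pair}
Let $X,Y$ be smooth vector fields on an open set $\Omega\subset\R^n$ that commute and are linearly independent at each point. Let $u\in L^1_{loc}(\Omega,\R^2)$ and suppose that, in the sense of distributions,
\[
(Xu,Yu)=M\mu
\]
for a nonnegative Radon measure $\mu$ and a locally $\mu$-integrable map $M:\Omega\to\R^{2\times2}$. Then $\det M=0$ $\mu^s$-almost everywhere.
\end{theorem}

Theorem \ref{thm:pair} contains Alberti's theorem, and we prove it from scratch. In suitable coordinates $X=\partial_1$ and $Y=\partial_2$. We run the heat flow in these two variables only, and denote by $A_t$ the $2\times2$ gradient of the solution at time $t$. The key fact is that, for an absolute constant $C$ and every $\la>0$,
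\begin{equation}\label{eq:intro}
t\longmapsto\int\left(C|A_t|-\frac{(\det A_t)^4}{(\la^2+|A_t|^2)^{7/2}}\right)\quad\text{is nonincreasing.}
\end{equation}
This comes from the symmetry of second derivatives: where a gradient is invertible, its length cannot vary unless its direction does. For large $\la$, the second term in \eqref{eq:intro} is negligible at a fixed positive time, whereas at time zero it detects the singular mass of rank two. That mass is therefore bounded by the loss of total variation in an arbitrarily short time, and so it vanishes. Besides calculus and basic measure theory, we use only Reshetnyak's continuity theorem.

Evaluating a well-chosen function along the heat flow is a known device; see, for instance, the Bellman function argument of S.~Petermichl and A.~Volberg \cite{PV}. The closest uses that we know of are Euclidean. L.~Gennaioli and F.~Rindler \cite{GR} replace Fourier methods by the heat flow in their solution of the vanishing mass conjecture, and the heat flow and entropy are used in \cite{DGPR} to study measures satisfying a first-order PDE. Bruno and Pasqualotto prove the quasiconvexity of the Dacorogna--Marcellini integrand by monotonicity along the heat flow (see the account in \cite{GQ}). We also mention that A.~Arroyo-Rabasa and A.~Aussedat \cite{AA} derive the theorem of \cite{DPR} from the construction of a quasiconvex function, and that R.~Ayoush, D.~Stolyarov and M.~Wojciechowski \cite{ASW} prove a rank-one theorem for martingales. No result of these papers is needed below.

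Like that of \cite{DMV}, our argument does not cover groups without property $\prop_2$, such as $\HH^1$; see Remark \ref{rem:limit}. For those groups we refer to \cite{DGMV}.

\section{Preliminaries on Carnot groups and measures}

\subsection{Carnot groups}
Let $\G$ be a Carnot group, that is, a connected and simply connected Lie group whose algebra of left-invariant vector fields splits as $\galg=\galg_1\oplus\dots\oplus\galg_s$, with $[\galg_1,\galg_j]=\galg_{j+1}$ for $1\le j\le s$ and $\galg_{s+1}=\{0\}$. Exponential coordinates identify $\G$ with $\R^n$ and its Haar measure with $\Leb^n$. We fix a basis $X_1,\dots,X_m$ of $\galg_1$. A map $u\in L^1_{loc}(\Omega,\R^d)$ belongs to $BV_{H,loc}(\Omega,\R^d)$ if the distribution $D_Hu:=(X_1u,\dots,X_mu)$ is an $\R^{d\times m}$-valued Radon measure on $\Omega$.

\begin{definition}[{\cite[Definition 2.2]{DMV}}]\label{def:C2}
The group $\G$ has \emph{property $\prop_2$} if $m\ge2$ and every subspace $\mathfrak w\subset\galg_1$ of codimension two has a complement in $\galg_1$ spanned by two commuting vector fields.
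\end{definition}

\begin{example}\label{ex:heis}
For $n\geq 2$, property $\prop_2$ is obvious in $\R^n$. It also holds in $\HH^n$, as noted in \cite{DMV}. Indeed, there $\galg_1\cong\R^{2n}$, and $X,Y\in\galg_1$ commute exactly when they are orthogonal for a symplectic form $\omega$. Given $\mathfrak w$ of codimension two, its $\omega$-orthogonal $\mathfrak w^\omega$ has dimension $2<2n$, so we can pick $X\notin\mathfrak w\cup\mathfrak w^\omega$. The hyperplanes $X^\omega$ and $\mathfrak w\oplus\R X$ are then distinct. Any $Y$ lying in the first but not in the second commutes with $X$, and $\galg_1=\mathfrak w\oplus\R X\oplus\R Y$.
\end{example}

\subsection{Measures}
Matrices carry the Euclidean scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. For a vector-valued measure $\nu$, we write $\nu^s$ for its singular part with respect to $\Leb^n$ and $\nu=\frac{\nu}{|\nu|}|\nu|$ for its polar decomposition. Recall that $|\nu^s|=|\nu|^s$ and that $\nu$ and $\nu^s$ have the same polar $|\nu^s|$-almost everywhere. We shall use Reshetnyak's continuity theorem in the following form.

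\begin{theorem}[{\cite[Theorem 2.39]{AFP}}]\label{thm:resh}
Let $\nu_h,\nu$ be finite $\R^k$-valued measures on $\R^n$ such that $\nu_h\to\nu$ weakly$^*$ and $|\nu_h|(\R^n)\to|\nu|(\R^n)$. Then, for every bounded continuous $f:\R^n\times\mathbb S^{k-1}\to\R$,
\[
\int f\Big(x,\frac{\nu_h}{|\nu_h|}(x)\Big)\,d|\nu_h|\longrightarrow\int f\Big(x,\frac{\nu}{|\nu|}(x)\Big)\,d|\nu|.
\]
\end{theorem}

\section{A monotone quantity for the planar heat flow}

For $A\in\R^{2\times2}$ and $\la\geq0$ we set
\[
N_\la(A):=\sqrt{\la^2+|A|^2},\qquad G_\la(A):=\frac{(\det A)^4}{N_\la(A)^7},
\]
with $G_0(0):=0$. Since $|\det A|\le|A|^2/2$, we have
\begin{equation}\label{eq:G}
0\le G_\la(A)\le|A|,\qquad G_0(A)\le\la+12\,G_\la(A).
\end{equation}
The last inequality follows from $G_0(A)\le|A|$ when $|A|\le\la$, and from $N_\la(A)^7\le2^{7/2}|A|^7$ when $|A|>\la$.

For $\la>0$ both functions are smooth. The fourth power is chosen so that a factor $(\det A)^2$ survives two differentiations: for $j=0,1,2$ and an absolute constant $c$,
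\[
\big|D^j\big((\det A)^4\big)\big|\le c\,(\det A)^2|A|^{4-j},\qquad
\big|D^j\big(N_\la(A)^{-7}\big)\big|\le c\,N_\la(A)^{-7-j}.
\]
By the Leibniz rule there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:hessG}
\big|D^2G_\la(A)[B,B]\big|\le C_0\,\frac{(\det A)^2}{N_\la(A)^5}\,|B|^2
\end{equation}
for all $A,B\in\R^{2\times2}$ and $\la>0$. From now on $C:=3C_0$.

\begin{lemma}\label{lem:pointwise}
Let $0<\ep\le\la$ and $F:=C(N_\ep-\ep)-G_\la$. If $A=\nabla v$ for some $v\in C^2(\R^2,\R^2)$, then
\[
\sum_{k=1}^2D^2F(A)[\partial_kA,\partial_kA]\geq0\qquad\text{on }\R^2.
\]
\end{lemma}

\begin{proof}
At a point where $A=0$, the claim follows from \eqref{eq:hessG} and the convexity of $N_\ep$. At any other point we decompose
\[
\partial_kA=b_kA+E_k,\qquad b_k\in\R,\quad\langle A,E_k\rangle=0,
\]
and we put $|b|^2:=b_1^2+b_2^2$ and $|E|^2:=|E_1|^2+|E_2|^2$. Then
\begin{equation}\label{eq:hessN}
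\sum_kD^2N_\ep(A)[\partial_kA,\partial_kA]
=\sum_k\left(\frac{|\partial_kA|^2}{N_\ep(A)}-\frac{\langle A,\partial_kA\rangle^2}{N_\ep(A)^3}\right)
\geq\frac{|E|^2}{N_\ep(A)}.
\end{equation}
The identity $\partial_1\partial_2v=\partial_2\partial_1v$ reads $(\partial_1A)e_2=(\partial_2A)e_1$, that is,
\[
A(b_1e_2-b_2e_1)=E_2e_1-E_1e_2.
\]
Multiplying by the adjugate of $A$, whose norm is $|A|$, we find $|\det A|\,|b|\le\sqrt2\,|A|\,|E|$. Hence
\[
(\det A)^2\sum_k|\partial_kA|^2=(\det A)^2\big(|b|^2|A|^2+|E|^2\big)\le3|A|^4|E|^2.
\]
Together with \eqref{eq:hessG}, this gives
\[
\sum_kD^2G_\la(A)[\partial_kA,\partial_kA]\le C\,\frac{|A|^4|E|^2}{N_\la(A)^5}\le C\,\frac{|E|^2}{N_\ep(A)},
\]
and the claim follows from \eqref{eq:hessN}.
\end{proof}

Let $p_t(y):=(4\pi t)^{-1}e^{-|y|^2/4t}$ be the heat kernel of $\R^2$.

\begin{lemma}\label{lem:monotone}
Let $v\in L^1(\R^2,\R^2)$ have compact support and let $A_t:=\nabla(p_t*v)$. Then, for all $\la>0$ and $0<r<t$,
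\begin{equation}\label{eq:monotone}
\int G_\la(A_r)\le\int G_\la(A_t)+C\left(\int|A_r|-\int|A_t|\right).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tA_t=\Delta A_t$, and $A_t$ decays rapidly at infinity together with all its derivatives, locally uniformly in $t>0$. The function $F$ of Lemma \ref{lem:pointwise} is smooth and $F(0)=0$. We may therefore differentiate under the integral sign and integrate by parts:
\[
\frac d{dt}\int F(A_t)=\int\langle DF(A_t),\Delta A_t\rangle=-\int\sum_kD^2F(A_t)[\partial_kA_t,\partial_kA_t]\le0.
\]
Thus $\int F(A_t)\le\int F(A_r)$. Since $0\le N_\ep(A)-\ep\le|A|$, we obtain \eqref{eq:monotone} by dominated convergence as $\ep\to0$.
\end{proof}

\section{Maps with bounded variation along two commuting vector fields}

We first treat coordinate vector fields. Points of $\R^n$ are written as $x=(y,z)\in\R^2\times\R^{n-2}$, and $D_yw:=(\partial_1w,\partial_2w)$. No regularity in $z$ is assumed.

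\begin{proposition}\label{prop:flat}
Let $w\in L^1(\R^n,\R^2)$ have compact support. Suppose that $D_yw$ is a finite measure, with polar decomposition $D_yw=\si\mu$. Then $\det\si=0$ $\mu^s$-almost everywhere.
\end{proposition}

\begin{proof}
Let $P_t$ denote convolution with $p_t$ in the variable $y$, and set $A_t:=\nabla_yP_tw$. Since $\nabla p_t\in L^1(\R^2)$, we have $A_t\in L^1(\R^n,\R^{2\times2})$. Applying Lemma \ref{lem:monotone} to $w(\cdot,z)$ for a.e.\ $z$ and integrating in $z$, we see that \eqref{eq:monotone} holds with all integrals taken over $\R^n$.

For every $\psi\in C_c^\infty(\R^n,\R^{2\times2})$,
\[
\int\langle A_t,\psi\rangle\,dx=\int\langle\si,P_t\psi\rangle\,d\mu.
\]
Here $\sup|P_t\psi|\le\sup|\psi|$, and $P_t\psi\to\psi$ uniformly as $t\to0$. It follows that $\|A_t\|_{L^1}\le\mu(\R^n)$ and that $A_t\Leb^n\to\si\mu$ weakly$^*$. By lower semicontinuity of the total variation,
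\begin{equation}\label{eq:strict}
\lim_{t\to0}\|A_t\|_{L^1}=\mu(\R^n).
\end{equation}

Fix $\la,t>0$ and $\varphi\in C_c(\R^n)$ with $0\le\varphi\le1$. Using Theorem \ref{thm:resh} with $f(x,\xi)=\varphi(x)(\det\xi)^4$, then \eqref{eq:G}, and finally \eqref{eq:monotone}, we get
\begin{align*}
\int\varphi\,(\det\si)^4\,d\mu&=\lim_{r\to0}\int\varphi\,G_0(A_r)\,dx\\
&\le\la\int\varphi\,dx+12\limsup_{r\to0}\int G_\la(A_r)\,dx\\
&\le\la\int\varphi\,dx+12\int G_\la(A_t)\,dx+12\,C\big(\mu(\R^n)-\|A_t\|_{L^1}\big).
\end{align*}
Let $K$ be a compact set with $\Leb^n(K)=0$. Letting $\varphi$ decrease to $\chi_K$, we obtain
\[
\int_K(\det\si)^4\,d\mu\le12\int G_\la(A_t)\,dx+12\,C\big(\mu(\R^n)-\|A_t\|_{L^1}\big).
\]
As $\la\to\infty$, the first term on the right tends to zero by dominated convergence, because $G_\la(A_t)\le|A_t|$. The second term then tends to zero as $t\to0$, by \eqref{eq:strict}. Hence $\det\si=0$ $\mu$-a.e.\ on $K$. Since $\mu^s$ is inner regular and concentrated on a Lebesgue null set, the proof is complete.
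\end{proof}

The general case follows by a change of coordinates.

\begin{proof}[Proof of Theorem \ref{thm:pair}]
It suffices to argue near a given point $x_0\in\Omega$. Complete $X(x_0),Y(x_0)$ to a basis of $\R^n$ with vectors $\zeta_1,\dots,\zeta_{n-2}$. Denoting by $e^{\tau X}$ and $e^{\tau Y}$ the flows of $X$ and $Y$, define
\[
\Phi(y,z):=e^{y_1X}e^{y_2Y}\big(x_0+z_1\zeta_1+\dots+z_{n-2}\zeta_{n-2}\big).
\]
This is a diffeomorphism from a neighborhood $V$ of $0$ onto a neighborhood of $x_0$. Since the flows commute, $\partial_1\Phi=X\circ\Phi$ and $\partial_2\Phi=Y\circ\Phi$. With $J:=|\det\nabla\Phi|$, the chain rule gives
\[
D_y(u\circ\Phi)=J^{-1}(\Phi^{-1})_\#(Xu,Yu)\qquad\text{in }V.
\]
(This is immediate for smooth $u$, and both sides are continuous as distributions under $L^1_{loc}$ convergence of $u$.) In other words, $D_y(u\circ\Phi)=(M\circ\Phi)\,\nu$, where $\nu:=J^{-1}(\Phi^{-1})_\#\mu$.

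Choose $\eta\in C_c^\infty(V)$ equal to $1$ on an open neighborhood $V'$ of $0$. Proposition \ref{prop:flat} applies to $w:=\eta\,(u\circ\Phi)$. On $V'$, the measure $D_yw$ has total variation $|M\circ\Phi|\,\nu$ and polar $(M\circ\Phi)/|M\circ\Phi|$. Therefore $\det(M\circ\Phi)=0$ $\nu^s$-a.e.\ on $V'$. As $\Phi$ and $\Phi^{-1}$ preserve Lebesgue null sets, $\det M=0$ $\mu^s$-a.e.\ on $\Phi(V')$.
\end{proof}

\section{The rank-one theorem in groups with property \texorpdfstring{$\prop_2$}{C2}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $D_Hu=\si|D_Hu|$. We regard the rows $\si_1(x),\dots,\si_d(x)$ of $\si(x)$ as linear forms on $\galg_1$, so that $Xu_i=\si_i(X)\,|D_Hu|$ for every $X\in\galg_1$.

Let $\mathcal P\subset\galg_1\times\galg_1$ be the set of linearly independent commuting pairs, and let $\mathcal P_0$ be a countable dense subset of $\mathcal P$. We apply Theorem \ref{thm:pair} to each map $(u_i,u_j)$ and each pair in $\mathcal P_0$, with $\mu=|D_Hu|$. For $|D_H^su|$-a.e.\ $x$ we obtain
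\begin{equation}\label{eq:minor}
\det\begin{pmatrix}\si_i(x)(X)&\si_i(x)(Y)\\ \si_j(x)(X)&\si_j(x)(Y)\end{pmatrix}=0
\end{equation}
for all $i,j$ and all $(X,Y)\in\mathcal P_0$. By continuity, at such a point $x$ the same holds for all $(X,Y)\in\mathcal P$.

Suppose that two rows $\si_i(x),\si_j(x)$ were linearly independent. Their common kernel would have codimension two in $\galg_1$, so by $\prop_2$ it would have a complement spanned by some $(X,Y)\in\mathcal P$. The map $(\si_i(x),\si_j(x))$ is injective on this complement, which contradicts \eqref{eq:minor}. Hence $\si(x)$ has rank at most one. Since $|\si|=1$ and $\si=\frac{D_H^su}{|D_H^su|}$ at $|D_H^su|$-a.e.\ point, the theorem follows.
\end{proof}

\begin{remark}\label{rem:limit}
Property $\prop_2$ enters only in the last paragraph of the proof. In an arbitrary Carnot group, \eqref{eq:minor} shows that the polar of $D_H^su$ has rank at most one on every commutative subspace of $\galg_1$. This information forces rank one precisely under $\prop_2$. Indeed, if a subspace $\mathfrak w$ of codimension two has no commutative complement, then the quotient map $\galg_1\to\galg_1/\mathfrak w$ has rank two, while its rank is at most one on each commutative subspace. In $\HH^1$ the set $\mathcal P$ is empty, and the argument gives no information.
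\end{remark}

\end{document}
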